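# On the Logarithmic Solutions of the Sixth Painlevé Equation for Arbitrary Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the monodromy data of the logarithmic solutions of the sixth Painlevé equation for all values of the parameters. This includes the families in which the logarithm first appears at an arbitrarily high order. Once the Frobenius solutions at the poles are added to the monodromy matrices, the integration constant is always an explicit function of the data, even when the matrices alone do not determine it. We also prove that a transcendent with irreducible monodromy and no scalar local monodromy has only finitely many logarithmic branch points.

## 1 Introduction

The subject of this paper is the equation

$$
y''=\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]y'^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]y'
+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big[\alpha+\frac{\beta x}{y^2}+\frac{\gamma(x-1)}{(y-1)^2}+\frac{\delta x(x-1)}{(y-x)^2}\Big].\tag{PVI}
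$$

A *branch* is a solution meromorphic along $0<x<1$, other than $0,1,x$. Its behaviors at the critical points $0,1,\infty$ are connected by expressing their integration constants through the same monodromy data. Guzzetti [G1] did this for the basic logarithmic behaviors with generic parameters. We do it for all logarithmic behaviors and all parameters.

### 1.1 Associated Fuchsian System

Write $2\alpha=\vartheta^2$, $-2\beta=\theta_0^2$, $2\gamma=\theta_1^2$, $1-2\delta=\theta_x^2$ and $\theta_\infty=1+\vartheta$. The signs of $\theta_0,\theta_x,\theta_1,\vartheta$ are free. By [JMU], a branch is the zero of the $(1,2)$ entry of an isomonodromic system

$$
\frac{d\Psi}{d\lambda}=\Big[\frac{A_0}{\lambda}+\frac{A_x}{\lambda-x}+\frac{A_1}{\lambda-1}\Big]\Psi,\qquad A_0+A_x+A_1=-\frac{\theta_\infty}2\sigma_3 .\tag1
$$

Here $\sigma_3=\mathrm{diag}(1,-1)$, $A_\nu$ has eigenvalues $\pm\theta_\nu/2$, and $\vartheta=-1$ is replaced by $\vartheta=1$. Put $D(\lambda)=\lambda(\lambda-1)(\lambda-x)$. The first component $\varphi$ of a solution satisfies

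$$
\varphi''+\Big(\frac{D'}{D}-\frac1{\lambda-y}\Big)\varphi'+\frac VD\,\varphi=0,\tag2
$$

$$
V=\frac{1-\vartheta^2}4(\lambda-y)+D(y)\Big(\frac q{\lambda-y}-q^2\Big)+\sum_{\nu=0,x,1}\frac{\theta_\nu^2D'(\nu)}4\Big(\frac1{y-\nu}-\frac1{\lambda-\nu}\Big),\qquad
q=\frac{x(x-1)y'}{2D(y)}-\frac1{2(y-x)} .
$$

This equation does not depend on the signs. It is determined by its exponents and by the apparent singularity $\lambda=y$, where every solution has $\varphi'=q\varphi$.

We take solutions on the upper half plane. Let $M_0,M_x,M_1$ be the monodromy matrices of small counterclockwise loops, and put

$$T=M_xM_0,\qquad M_\infty=M_1T,\qquad p_\nu=2\cos\pi\theta_\nu,\qquad p_{ij}=\mathrm{tr}(M_iM_j).$$

Thus $T$ belongs to a circle $|\lambda|=\mathrm{const}$ starting on the segment $(x,1)$.

If $\theta_\nu\notin\mathbf Z_{<0}$, the solution $(\lambda-\nu)^{\theta_\nu/2}(1+O(\lambda-\nu))$ spans the *Frobenius line* $\ell_\nu$. If $\vartheta\notin\mathbf Z_{<0}$, the solution $\lambda^{-\theta_\infty/2}(1+O(1/\lambda))$ spans $\ell_\infty$. These lines do not depend on $x$, because the connection matrices do not [JMU]. The matrices and the lines, up to a change of basis, are the *framed monodromy data*. The matrix $M_\nu$ determines $\ell_\nu$ unless $M_\nu=\pm I$.

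### 1.2 Background

Jimbo [J] solved the generic connection problem and obtained a logarithmic behavior as a limit. Guzzetti derived the basic logarithmic behaviors by matching [G0] and computed their monodromy [G1]. The main result of [G1], Proposition 2, assumes $\theta_0,\theta_x,\theta_1,\theta_\infty\notin\mathbf Z$. One non-generic family, related to the Chazy solutions of Mazzocco [M1], is treated there separately. Its integration constant cannot be read from the monodromy matrices.

The table [G2] contains further logarithmic families; see also [BG]. It gives no connection formulae for them and refers to birational transformations instead. It is observed in [G3] that special values of the $\theta_\nu$ are poles of the known formulae. Convergence of logarithmic expansions is studied in [Sh] and [GG].

The use of lines to separate solutions with equal matrices goes back to the connection matrices of [JMU]. Its geometric counterpart is the resolution of the monodromy cubic by Inaba, Iwasaki and Saito [IIS], which Iwasaki [I] used to study finite branching at a critical point.

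### 1.3 Critical Behaviors

Throughout, $y=xu$, $x\to0$ with $\arg x$ bounded, and $\eta$ is some positive number. We put

$$a_\pm=\frac{\theta_x\pm\theta_0}2,\qquad c_\pm=\frac{1+\theta_1\pm\vartheta}2 .$$

The first family, with integration constant $s$, is

$$u=\big(1-a_+(\ln x+s)\big)\big(1-a_-(\ln x+s)\big)+O(x^\eta),\qquad(\theta_0,\theta_x)\ne(0,0).\tag A$$

It contains both basic behaviors of [G1]. The constant $r$ of that paper is given by $(\theta_0^2-\theta_x^2)s=4r+2\theta_0-2\theta_x$ if $\theta_0^2\neq\theta_x^2$, and by $r=1-\theta_xs$ otherwise.

For the second family let $\theta_0\theta_x\ne0$. If $\sigma=\theta_0-\theta_x\notin\mathbf Z$, substitution in (PVI) gives a unique series $u=\sum u_nx^n$ with $u_0=\theta_0/\sigma$. Regard $u_n$ as a rational function of $\sigma$, with $\theta_x,\theta_1,\vartheta$ fixed. At $\sigma=N\in\{1,2,\dots\}$ the coefficients $u_0,\dots,u_{N-1}$ are regular, and we define $b$ and $f$ by

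$$u_N=-\frac b{\sigma-N}+f+O(\sigma-N).\tag3$$

For example, $N=1$ gives $b=\theta_0\theta_x(\theta_1^2-\vartheta^2)/4$ and $f=b(\frac52-\frac1{\theta_0})-\frac12\theta_0\theta_x$. The second family is

$$u=\sum_{n<N}u_nx^n+(s+b\ln x)x^N+O(x^{N+\eta}),\qquad\theta_0-\theta_x=N,\quad b\ne0.\tag B$$

A branch is *logarithmic at $0$* if $y$ or $x/y$ has the form (A) or (B). This covers all the logarithmic and inverse logarithmic entries of [G2].

We shall use three symmetries which fix $x=0$:

$$
\begin{aligned}
S_1&:\ \tilde y=\frac{x-y}{x-1},&&\tilde x=\frac x{x-1},&&\theta_0\leftrightarrow\theta_x;\\
S_2&:\ \tilde y=\frac xy,&&\tilde x=x,&&\theta_0\leftrightarrow\vartheta,\ \ \theta_x\leftrightarrow\theta_1;\\
S_3=S_2S_1S_2&:\ \tilde y=\frac y{y-1},&&\tilde x=\frac x{x-1},&&\theta_1\leftrightarrow\vartheta .
\end{aligned}
$$

We call (A) *admissible* if $\theta_x,\theta_1\notin\mathbf Z_{<0}$ and $1+a_\pm,\,c_\pm\notin\mathbf Z_{\le0}$. We call (B) *admissible* if $\theta_1\notin\mathbf Z_{<0}$ and $\theta_x,\,c_\pm-\frac N2\notin\mathbf Z_{\le0}$. By Theorem 1 ii), this is only a normalization.

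### 1.4 Results of this Paper

**1)** We compute the monodromy for all parameters. Let $\psi=\Gamma'/\Gamma$, $\gamma_E=-\psi(1)$ and $(z)_n=z(z+1)\cdots(z+n-1)$.

**Theorem 1.** *i) The coefficient of the logarithm in (B) is*

$$b=\frac{(-1)^{N+1}}{N!^3}\,(\theta_x)_{N+1}\Big(c_+-\frac N2\Big)_N\Big(c_--\frac N2\Big)_N.\tag4$$

*ii) For all $\alpha,\beta,\gamma,\delta\in\mathbf C$, every logarithmic branch is taken to an admissible (A) or (B) by the symmetries $S_j$ and a choice of signs.*

*iii) An admissible (A) or (B) has, in a suitable basis, $\ell_1=\mathbf C\binom01$, $\ell_x=\mathbf C\binom W1$ and*

$$
T=\varepsilon\begin{pmatrix}1&2\pi i\\0&1\end{pmatrix},\quad
M_1=\begin{pmatrix}e^{-i\pi\theta_1}&0\\ \frac{m_1}{\pi i}&e^{i\pi\theta_1}\end{pmatrix},\quad
M_x=\begin{pmatrix}1&W\\0&1\end{pmatrix}\begin{pmatrix}e^{-i\pi\theta_x}&0\\-\frac{m_x}{\pi i}&e^{i\pi\theta_x}\end{pmatrix}\begin{pmatrix}1&-W\\0&1\end{pmatrix},\tag5
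$$

*where $m_x=\varepsilon\cos\pi\theta_0-\cos\pi\theta_x$ and $m_1=\varepsilon\cos\pi\theta_\infty-\cos\pi\theta_1$. For (A), $\varepsilon=1$ and*

$$W=s-\psi(1+a_+)-\psi(1+a_-)-\psi(c_+)-\psi(c_-)-4\gamma_E.\tag6$$

*For (B), $\varepsilon=(-1)^N$ and*

$$W=\frac{s-f}b-\chi,\qquad\chi=\psi(1+\theta_0)-3\psi(1+N)+\frac12\sum_\pm\Big[\psi\Big(c_\pm+\frac N2\Big)+\psi\Big(c_\pm-\frac N2\Big)\Big].\tag7$$

*The branch $x/y$ has the data (5) with its own exponents, the opposite $\varepsilon$ and the same $W$.*

So the framed data always determine $s$. Section 3 says exactly when the matrices, or the traces, already do so. Section 7.3 solves the connection problem between $0$ and $1$ for the non-generic family of [G1].

**2)** The formulae account for all the branching that occurs when $p_{0x}=\pm2$.

**Theorem 2.** *For all parameters, a branch is logarithmic at $0$ if and only if $p_{0x}=\pm2$ and it is not single-valued near $0$.*

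**3)** We count the logarithmic singularities of the full analytic continuation of $y$. A *logarithmic branch point* over $0$ is a branch of this continuation which is logarithmic at $0$, taken up to continuation around $0$. The points over $1$ and $\infty$ are defined likewise, by means of $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(1/x,y/x)$.

**Theorem 3.** *Suppose that the monodromy group of $y$ is irreducible and that none of $M_0,M_x,M_1,M_\infty$ is $\pm I$. Then $y$ has finitely many logarithmic branch points. If it has more than one, then $p_{0x},p_{x1},p_{01}$ are integral over $\mathbf Z[p_0,p_x,p_1,p_\infty]$.*

The excluded solutions are classical [M2]. They can have infinitely many such points, as the last Note of Section 8 shows.

## 2 Matching Procedure

A dot denotes $x\,d/dx$.

**Lemma 1.** *Let the eigenvalues of the matrix $E$ have real part less than $\eta$. Let $Q(x,w)$ be holomorphic and bounded for $|w|<1$ and $x$ in a sector at $0$. Then $\dot w=Ew+x^\eta Q(x,w)$ has a solution $w=O(x^\eta)$. It is holomorphic in any parameters on which $E,Q$ depend holomorphically with locally uniform bounds.*

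*Proof.* For small $x$, the map $w\mapsto x^\eta\int_0^1t^{\eta-E}Q(tx,w(tx))\,dt/t$ is a contraction of the ball $\sup|w|\le\frac12$. $\Box$

### 2.1 The Two Limits

The next lemma is a form of the limit lemma of [SMJ] and [J]. We include its proof to show that no condition on the $\theta_\nu$ is needed.

Let $\Lambda,B,K$ be traceless matrices, and let $\Lambda$ have eigenvalues $\pm\sigma/2$ with $|\sigma|<\frac1{16}$. Define

$$
\Phi_{OUT}'=\Big[\frac\Lambda\lambda+\frac{K-\Lambda}{\lambda-1}\Big]\Phi_{OUT},\qquad\Phi_{OUT}=(I+O(\lambda))\lambda^\Lambda\quad(\lambda\to0),
$$

$$
\Phi_{IN}'=\Big[\frac B\mu+\frac{\Lambda-B}{\mu-1}\Big]\Phi_{IN},\qquad\Phi_{IN}=(I+O(1/\mu))\mu^\Lambda\quad(\mu\to\infty).
$$

**Lemma 2.** *There is an isomonodromic system with*

$$A_0+A_x+A_1=K,\qquad A_0=x^\Lambda Bx^{-\Lambda}+O(x^{1/4}),\qquad A_1=K-\Lambda+O(x^{1/2}).$$

*In a suitable basis $T=e^{2\pi i\Lambda}$, while $M_1$ and $M_x$ are the monodromy matrices of $\Phi_{OUT}$ at $\lambda=1$ and of $\Phi_{IN}$ at $\mu=1$. If $K\neq\Lambda\neq B$, then $\ell_1$ and $\ell_x$ are given by the vector solutions with exponents $\theta_1/2$ and $\theta_x/2$ at these points.*

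*Proof.* Put $A_0=x^\Lambda(B+Y)x^{-\Lambda}$ and $A_1=K-\Lambda-x^{1/2}Z$. The Schlesinger equations become

$$\dot Y=x^{1/2}[x^{-\Lambda}Zx^\Lambda,B+Y],\qquad\dot Z=-\tfrac12Z+\frac{x^{1/2}}{1-x}[A_x,A_1].$$

Conjugation by $x^{\pm\Lambda}$ has norm $O(x^{-1/16})$. So Lemma 1 gives a solution with $Y,Z=O(x^{3/8})$.

An isomonodromic fundamental matrix satisfies $\partial_x\Psi=-A_x\Psi/(\lambda-x)$. At $\lambda=\frac12$ the coefficient is $O(x^{-1/16})$, which is integrable. We may therefore normalize $\Psi$ by $\Psi(\frac12,x)\to\Phi_{OUT}(\frac12)$ as $x\to0^+$.

For $\sqrt x\le|\lambda|\le2$, away from $1$, the coefficients of the full and outer systems differ by $O(x^{3/8})/|\lambda|$. There conjugation by $\Phi_{OUT}^{\pm1}$ has norm $O(x^{-1/16})$. Variation of constants gives $\Psi=\Phi_{OUT}(I+o(1))$ along paths with $\int|d\lambda/\lambda|=O(|\ln x|)$. In particular $\Psi(\sqrt x,x)=x^{\Lambda/2}(I+o(1))$.

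Hence $x^{-\Lambda}\Psi(x\mu,x)=\Phi_{IN}(\mu)(I+o(1))$ at $\mu=x^{-1/2}$. For $|\mu|\le x^{-1/2}$, away from $0$ and $1$, the system for the left side differs from the inner system by $O(x^{3/8})/|\mu|$. The same argument extends the relation to this region.

The data of $\Psi$ are constant in $x$, and Frobenius series depend continuously on the coefficients. The assertions follow in the limit. $\Box$

### 2.2 Leading Term of $y(x)$ and the Outer System

Fix a vector $e$ which is not an eigenvector of $\Lambda$, and put $\omega(X)=\det(Xe,e)$. The traceless matrices $K$ with $Ke=\frac12\theta_\infty e$ form an affine line. On it $\det(K-\Lambda)$ is a non-constant affine function. So we can choose $K$ such that $K-\Lambda$ has eigenvalues $\pm\theta_1/2$.

When $K$ is diagonalized as in (1), $\omega$ becomes a multiple of the $(1,2)$ entry. The first component of $\Psi v$ becomes a multiple of $\varphi=\det(\Psi v,e)$. Hence

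$$u=\frac{\omega(A_0)}{x\,\omega(A_0)+(x-1)\,\omega(A_1)}=\frac{\omega(x^\Lambda Bx^{-\Lambda})}{\omega(\Lambda)}+O(x^{1/4}).\tag8$$

For the outer system, $\omega$ of the coefficient has no finite zero. So $\varphi$ satisfies the hypergeometric equation

$$\varphi''+\Big(\frac1\lambda+\frac1{\lambda-1}\Big)\varphi'+\frac{\sigma^2+(1-\vartheta^2)\lambda-\theta_1^2\lambda/(\lambda-1)}{4\lambda^2(\lambda-1)}\,\varphi=0.\tag9$$

Its Frobenius solution at $1$ is

$$\varphi_1=\lambda^{\sigma/2}(1-\lambda)^{\theta_1/2}F\big(c_++\tfrac\sigma2,\,c_-+\tfrac\sigma2;\,1+\theta_1;\,1-\lambda\big).$$

We need three classical facts [AS, 15.3.6, 15.3.10, 15.3.12].

* **(H1)** If $a,a',a+a'\notin\mathbf Z_{\le0}$, then $F(a,a';a+a';1-z)$ is a nonzero multiple of $\ln z+\psi(a)+\psi(a')+2\gamma_E+o(1)$ as $z\to0$.
* **(H2)** If $\sigma\notin\mathbf Z$, then $\varphi_1=\sum_\pm C_\pm\lambda^{\pm\sigma/2}(1+O(\lambda))$, where $C_\pm=\dfrac{\Gamma(1+\theta_1)\Gamma(\mp\sigma)}{\Gamma(c_+\mp\frac\sigma2)\Gamma(c_-\mp\frac\sigma2)}$.
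* **(H3)** If $\sigma=N\ge1$ and $c_\pm-\frac N2\notin\mathbf Z_{\le0}$, the expansion of $\varphi_1$ at $0$ contains a logarithm.

## 3 Classification in Terms of Framed Monodromy Data

The following standard argument extends [G1, Proposition 1] to the case $M_\nu=\pm I$.

**Lemma 3.** *Two branches of the same equation with the same framed data coincide.*

*Proof.* Choose $\Re\theta_0,\Re\theta_x,\Re\theta_1,\Re\vartheta\ge0$. Fix $x$ where both branches are finite and different from $0,1,x$. At a pole $\nu$ let $t=\lambda-\nu$, or $t=1/\lambda$ if $\nu=\infty$. Take a basis whose first vector spans $\ell_\nu$. If $\theta_\nu\notin\mathbf Z$, let the second vector be the other eigenvector of $M_\nu$.

In this basis both fundamental matrices have the form $H(t)\,t^{\theta_\nu\sigma_3/2}t^R$. Here $H$ is holomorphic and invertible, and $R$ is strictly upper triangular and determined by $M_\nu$. So $\tilde\Psi\Psi^{-1}$ is holomorphic on the sphere, hence constant. It commutes with $\sigma_3$ by (1), so it is diagonal. The two $(1,2)$ entries therefore have the same zero. $\Box$

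**Lemma 4.** *Let $\mathrm{tr}\,T=2\varepsilon$ with $\varepsilon=\pm1$. Suppose that $T$ preserves neither $\ell_x=\mathbf Cv_x$ nor $\ell_1=\mathbf Cv_1$. Then the data have the form (5), with*

$$W=\frac{2\pi i\,\det(v_x,v_1)}{\det\big(v_x,(I-\varepsilon T)v_1\big)}.\tag{10}$$

*The exponents, $\varepsilon$ and $W$ determine the branch.*

*Proof.* Use the basis $e_1=(\varepsilon T-I)v_1/2\pi i$, $e_2=v_1$. Then $T$ is as in (5), and $\ell_x$ is spanned by some $We_1+e_2$. This gives (10). The eigenvalue of $M_\nu$ on $\ell_\nu$ is $e^{i\pi\theta_\nu}$ for $\nu=x,1$. The lower left entries follow from $\mathrm{tr}(M_1T)=p_\infty$ and $\mathrm{tr}(M_x^{-1}T)=p_0$.

If $M_0$ or $M_\infty$ were $\pm I$, then $T$ would preserve $\ell_x$ or $\ell_1$. So the matrices determine $\ell_0$ and $\ell_\infty$, and Lemma 3 applies. $\Box$

*Note.* Multiplying out (5) gives $p_{0x}=2\varepsilon$ and

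$$p_{x1}=2\cos\pi(\theta_x+\theta_1)+\frac{2W}\pi\big(m_1\sin\pi\theta_x+m_x\sin\pi\theta_1\big)-\frac{m_xm_1}{\pi^2}W^2,\tag{11}$$

$$\varepsilon p_{01}+p_{x1}=4\cos\pi\theta_x\cos\pi\theta_1+2m_1e^{i\pi\theta_x}+2m_xe^{i\pi\theta_1}-\frac{2i}\pi m_xm_1W.\tag{12}$$

Thus the traces determine $W$, by a linear equation, except when $m_xm_1=m_1\sin\pi\theta_x+m_x\sin\pi\theta_1=0$. In that case they do not depend on $W$.

The centralizer of $T$ consists of multiples of upper unitriangular matrices. So the conjugacy class of (5) determines $W$ except when $M_x=\pm I$ or $M_1=\pm I$. In that case it does not depend on $W$. This describes all occurrences of the phenomenon found in [G1, Proposition 4].

## 4 The Logarithmic Asymptotics (A) and (B)

In terms of $u$, (PVI) reads $\ddot u=G(x,u,\dot u)$, where

$$G=\frac12\Big(\frac1u+\frac1{u-1}\Big)\dot u^2+\frac{\theta_0^2(u-1)}{2u}-\frac{\theta_x^2u}{2(u-1)}+xG_1$$

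and $u(u-1)(1-xu)(1-x)^2G_1$ is a polynomial.

Let $\sigma=\theta_0-\theta_x$ and $\sigma\theta_0\theta_x\ne0$. At $(x,u,\dot u)=(0,\theta_0/\sigma,0)$ we have $G=G_{\dot u}=0$ and $G_u=\sigma^2$. The Taylor coefficients therefore satisfy $(n^2-\sigma^2)u_n=R_n$. Here $R_n$ is a polynomial in $u_1,\dots,u_{n-1}$, with coefficients rational in the exponents and regular for $\sigma\theta_0\theta_x\neq0$. This justifies (3).

We shall obtain (B) as a limit of the power solutions of [G2]:

$$u=\sum_{n\le\Re\sigma}u_nx^n+c\,x^\sigma+O(x^{\Re\sigma+\eta}),\qquad\Re\sigma>0,\quad\sigma\notin\mathbf Z.\tag C$$

**Lemma 5.** *Each of (A), (B), (C) defines exactly one solution. The solution (C) is holomorphic in $c$ and the exponents. With $c=s-u_N$ it extends holomorphically to $\sigma=N$, where it has the expansion in (B), also if $b=0$.*

*Proof. Uniqueness.* The difference $d$ of two solutions satisfies $\ddot d=(\sigma^2+o(1))d+o(1)\dot d$. For (A) this holds with $\sigma$ replaced by $0$, because $u\to\infty$ and $\dot u/u\to0$. By Cauchy's estimate, $d$ and $\dot d$ are both $O(x^{\Re\sigma+\eta})$. By Gronwall's inequality, a nonzero solution has $|d|+|\dot d|\ge Cx^{\Re\sigma+\eta/2}$ as $x\to0^+$, with $C>0$. So $d=0$.

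*Existence of (A).* In Section 2 take

$$\Lambda=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e=\binom01,\qquad B=\exp(s\Lambda)\begin{pmatrix}\theta_x/2&1\\-a_+a_-&-\theta_x/2\end{pmatrix}\exp(-s\Lambda).\tag{13}$$

Then $B$ and $\Lambda-B$ have eigenvalues $\pm\theta_0/2$ and $\pm\theta_x/2$, and (8) is (A).

*Existence of (C) and (B).* Let $\sigma$ vary near $\sigma_0$, where $\Re\sigma_0>0$. Put $N=\lfloor\Re\sigma_0\rfloor$ and $U=\sum_{n\le N}u_nx^n+cx^\sigma$. If $\sigma_0=N$, take $c=s-u_N$. The last two terms of $U$ are then

$$u_N(x^N-x^\sigma)+sx^\sigma .$$

This expression is holomorphic in $\sigma$, is uniformly $O(x^{N-1/4})$, and equals $(s+b\ln x)x^N$ at $\sigma=N$.

In either case the recursion gives $\ddot U-G(x,U,\dot U)=O(x^{\Re\sigma_0+2\eta})$ and $U-u_0=O(x^\eta)$, locally uniformly, for small $\eta$. Put $u=U+x^\rho w$ with $\rho=\Re\sigma_0+\eta$. The system for $(w,\dot w)$ has the form of Lemma 1, and $E$ has eigenvalues $\pm\sigma-\rho$. The local families so obtained agree by uniqueness. $\Box$

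## 5 Monodromy Data associated to the Solution (A)

**Proposition 1.** *An admissible solution (A) has the data (5), with $\varepsilon=1$ and $W$ given by (6).*

### 5.1 Derivation of Proposition 1

We apply Lemma 2 to (13). It gives $T=e^{2\pi i\Lambda}$. The first rows of $\Phi_{OUT}$ and $\Phi_{IN}$ are $(1,\ln\lambda)+o(1)$ and $(1,\ln\mu)+o(1)$.

**Outer system.** By (H1), $\ell_1$ is spanned by $\binom{w_1}1$ with

$$w_1=\psi(c_+)+\psi(c_-)+2\gamma_E .$$

**Inner system.** First let $s=0$, and put $z=1/\mu$. Write a vector solution as $(1-z)^{-\theta_x/2}\binom{\phi}{-z\phi'}$. The system reduces to

$$z(1-z)\phi''+\big(1-(1-\theta_x)z\big)\phi'-a_+a_-\phi=0 .$$

The vector solution with exponent $\theta_x/2$ at $z=1$ comes from

$$\phi=(1-z)^{1+\theta_x}F(1+a_+,1+a_-;2+\theta_x;1-z).$$

By (H1), $\phi$ is a multiple of $\ln\mu-\psi(1+a_+)-\psi(1+a_-)-2\gamma_E+o(1)$.

For general $s$, the matrix $\Phi_{IN}$ is conjugated by $\exp(s\Lambda)$. So $\ell_x$ is spanned by $\binom{w_x}1$ with

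$$w_x=s-\psi(1+a_+)-\psi(1+a_-)-2\gamma_E .$$

Lemma 4 now applies, with $W=w_x-w_1$. $\Box$

*Note.* The number $w_1$ corresponds to $\omega$ in [G1, Proposition 2], where the two values of $\psi$ are printed with opposite signs. The sum is the expression that gives the value $-4\ln2$ used in [G1, Section 7].

## 6 Monodromy Data associated to the Solution (B)

**Proposition 2.** *Formula (4) holds whenever $\theta_0\theta_x\ne0$. An admissible solution (B) has the data (5), with $\varepsilon=(-1)^N$ and $W$ given by (7).*

### 6.1 Derivation of Proposition 2

Lemma 2 does not apply at $\sigma=N$. We compute the data of (C) for small $\sigma$, continue them in $\sigma$, and then pass to the resonance.

**Step 1: small $\sigma$.** Let $|\sigma|<\frac1{16}$, $\Re\sigma>0$ and $\Re\theta_x>0$, with generic $\theta_1,\vartheta$. In Section 2 take

$$\Lambda=\frac\sigma2\sigma_3,\qquad e=\binom11,\qquad B=\begin{pmatrix}\theta_0/2&\sigma c\\0&-\theta_0/2\end{pmatrix}.$$

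Then (8) is (C). With $h=\mu^{\theta_0/2}(\mu-1)^{-\theta_x/2}$ we have

$$\Phi_{IN}=\begin{pmatrix}h&hJ\\0&1/h\end{pmatrix},\qquad J(\mu)=\sigma c\int_\mu^\infty t^{-\theta_0-1}(t-1)^{\theta_x-1}dt .$$

So $\ell_x$ is spanned by $\binom{z_x}1$, where

$$z_x=-J(1)=-\sigma c\,\frac{\Gamma(\theta_x)\Gamma(1+\sigma)}{\Gamma(1+\theta_0)}.$$

The columns of $\Phi_{OUT}$ give $\varphi=\pm\lambda^{\pm\sigma/2}(1+O(\lambda))$. By (H2), $\ell_1$ is spanned by $\binom{z_1}1$ with $z_1=-C_+/C_-$. Hence $z_x/z_1=c/g$, where

$$g=-\frac\pi{\sin\pi\sigma}\cdot\frac{\Gamma(1+\theta_x+\sigma)}{\Gamma(\theta_x)\,\Gamma(1+\sigma)^3}\prod_\pm\frac{\Gamma(c_\pm+\frac\sigma2)}{\Gamma(c_\pm-\frac\sigma2)}.\tag{14}$$

Put $\kappa=e^{i\pi\sigma}$, so that $T=\mathrm{diag}(\kappa,\kappa^{-1})$. In a form independent of the basis, we have shown that

$$\det\Big(v_x,\ g(\kappa-\kappa^{-1})v_1+(c-g)(T-\kappa^{-1})v_1\Big)=0,\qquad M_x(T-\kappa^{-1})=e^{-i\pi\theta_x}(T-\kappa^{-1}).\tag{15}$$

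**Step 2: continuation.** Consider the set of $(\sigma,\theta_x,\theta_1,\vartheta,c)$ with

$$\Re\sigma>0,\qquad\sigma\notin\mathbf Z,\qquad\theta_0\ne0,\qquad\theta_x\notin\mathbf Z_{\le0},\qquad\theta_1\notin\mathbf Z_{<0}.$$

It is connected. Locally on it, equation (2) at a fixed small $x$ is holomorphic in the parameters, by Lemma 5. So $T,M_x,v_x,v_1$ can be chosen holomorphic. Hence (15) holds on the whole set, as an identity of meromorphic functions. With $c=s-u_N$, the data are also holomorphic at $\sigma=N$.

**Step 3: the line $\ell_1$ at $\sigma=N$.** Assume admissibility. As $x\to0$ we have $u\to u_0\neq0,1$ and $\dot u\to0$, so $xq\to0$ and $D(y)=O(x^2)$. Also $\theta_0^2/u_0-\theta_x^2/(u_0-1)=\sigma^2$. Therefore (2) tends to (9), uniformly on compact subsets of $\mathbf C\setminus\{0,1\}$.

Thus $\mathrm{tr}\,T=2\varepsilon$ with $\varepsilon=(-1)^N$. By (H3), the monodromy of (9) at $0$ does not preserve $\mathbf C\varphi_1$. This is an open condition, so $T$ does not preserve $\ell_1$. In particular $e_1=(\varepsilon T-I)v_1/2\pi i$ is nonzero and spans the only $T$-invariant line.

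**Step 4: the limit.** Let $\hat b\ne0$ be the right side of (4). By (14) and (3),

$$g=\frac{\hat b}{\sigma-N}+\hat b\chi+O(\sigma-N),\qquad c=\frac b{\sigma-N}+s-f+O(\sigma-N),\qquad g(\kappa-\kappa^{-1})\to2\pi i\varepsilon\hat b .$$

Suppose that $b\ne\hat b$. Then $c-g\to\infty$, and the first identity in (15) gives $\ell_x=\mathbf Ce_1$ at $\sigma=N$. By the second identity, $M_xe_1=e^{-i\pi\theta_x}e_1$. But $M_x$ acts on $\ell_x$ by $e^{i\pi\theta_x}$, so $\theta_x\in\mathbf Z$.

Hence $b=\hat b$ for generic exponents. Both are rational functions, so (4) holds whenever $\theta_0\theta_x\neq0$.

For all admissible exponents we now have $c-g\to s-f-b\chi$. By (15), $\ell_x$ is spanned by $bv_1+(s-f-b\chi)e_1$. Lemma 4 gives (5) and (7). $\Box$

*Example.* For $(\theta_0,\theta_x,\theta_1,\vartheta)=(2,1,2,0)$ we have $N=1$, $b=2$, $f=3$ and $\chi=-\frac12$. So $s=2W+2$. Here (2) can be integrated by quadratures, and (10) gives

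$$y=\frac{2x\big(1+x(\ln x+W-1)\big)}{(1-x)^2},$$

in agreement with this value of $s$.

## 7 Symmetries, the Converse and the Connection Problem

### 7.1 Action of the Symmetries. End of the Proof of Theorem 1

Apply to $\lambda$ the Möbius map that $S_1$ or $S_2$ applies to $y$. For $S_2$, also multiply $\varphi$ by $\lambda^{1/2}$. This takes equation (2) for $y$ to equation (2) for $\tilde y$. Indeed the exponents agree, and the formula for $q$ gives respectively

$$\tilde q=(1-x)q,\qquad\tilde q=-\frac{y^2}x\Big(q+\frac1{2y}\Big),$$

which are the transformed values of $\varphi'/\varphi$.

So $S_2$ exchanges $(M_x,\ell_x)$ with $(M_1,\ell_1)$ and replaces $T$ by $-T^{-1}$. It reverses $\varepsilon$ and preserves $W$.

The symmetries $S_1$ and $S_3$ preserve the class of the circle defining $T$. They exchange the two poles inside it and the two poles outside it, respectively. Two simple paths from this circle to a pole, not crossing the circle, differ by turns along it. Hence the property that $T$ preserves a given Frobenius line is carried over by the symmetries.

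On the transcendent, $S_1$ gives $\tilde u=1-u$ and $S_3$ gives $\tilde u=u(1-x)/(1-xu)$, with $\ln\tilde x=\ln x\pm\pi i-\ln(1-x)$. Both preserve the forms (A) and (B), and the new constant is found by substitution.

We can now prove part ii). By $S_2$, assume that $y$ itself is (A) or (B). By $S_3$ and a choice of signs, arrange $\Re\theta_1\ge|\Re\vartheta|$. Then $\Re c_\pm\ge\frac12$.

* For (A) with $\theta_0^2\neq\theta_x^2$, the signs of $\theta_0,\theta_x$ are free. Using $S_1$ we arrange $\Re\theta_x\ge|\Re\theta_0|$, which implies admissibility.
* For (A) with $\theta_0^2=\theta_x^2$, we have $u\sim-\theta_x\ln x$. So $S_1$ reverses $\theta_x$, and the same inequality can be arranged.
* For (B), $S_1$ replaces $(\theta_0,\theta_x)$ by $(-\theta_x,-\theta_0)$, so we arrange $\Re\theta_x\ge-N/2$. If $\theta_x$ or $c_\pm-\frac N2$ were now in $\mathbf Z_{\le0}$, then (4) would give $b=0$.

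Together with Propositions 1 and 2, this proves Theorem 1. $\Box$

### 7.2 Proof of Theorem 2

A logarithmic branch is multivalued, and it has $p_{0x}=\pm2$ by Theorem 1. Conversely, let $p_{0x}=\pm2$ and let $y$ be multivalued near $0$.

Continuation around $x=0$ acts by $T^{\pm1}$ on the data at $0,x$ and fixes the data at $1,\infty$; compare [G1, Appendix 2]. By Lemma 3 it must change the framed data. So $T\ne\pm I$, and $T$ has a unique invariant line.

Suppose that $T$ preserves all Frobenius lines at $0$ and $x$, for all allowed signs. Then $\theta_x\in\mathbf Z$, since otherwise there are two such lines at $x$. So $M_x$ and $M_0$ commute with $T$, and the data are unchanged, a contradiction. The same argument applies to $1$ and $\infty$. By Section 7.1 we may therefore assume that Lemma 4 applies, with $\varepsilon=1$.

If $1+a_\pm,c_\pm\notin\mathbf Z_{\le0}$, choose $s$ by (6). Then $y$ is the solution (A), by Lemma 4. The case $\theta_0=\theta_x=0$ does not occur: (5) would give $M_x=I$, whereas equal exponents force a logarithm in (2).

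Otherwise, after a change of sign of $\theta_0$ or $\vartheta$, either $\theta_0-\theta_x$ is a positive even integer or $\vartheta-\theta_1$ is a positive odd integer. In the second case apply $S_2$. We then have $\theta_0-\theta_x=N\ge1$ and $\varepsilon=(-1)^N$. So $m_x=0$, and $\theta_x\neq0$ as before.

It remains to show that $c_\pm-\frac N2\notin\mathbf Z_{\le0}$. If this fails, choose the sign of $\vartheta$ so that $\vartheta-\theta_1=1-N+2n$ with an integer $n\ge0$. Then $m_1=0$, and $e_1$ is a common eigenvector in (5). For the corresponding solution of (2), the form $d\varphi/\varphi$ is rational.

By (5), its residues at $x,1,0,\infty$ are local exponents congruent modulo $\mathbf Z$ to

$$-\frac{\theta_x}2,\qquad-\frac{\theta_1}2,\qquad\frac{\theta_0}2,\qquad\frac{1+\vartheta}2 .$$

Each residue exceeds the listed number by a non-negative integer. At $x$ and $1$ this follows from $\theta_x,\theta_1\notin\mathbf Z_{<0}$. At $0$ it is clear unless $\theta_0\in\mathbf Z$. In that case $M_x=\pm I$, so $M_0\ne\pm I$, and the only solution free of logarithms has the larger exponent. The point $\infty$ is treated in the same way.

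The listed numbers add up to $n+1>0$, and the other residues are positive integers. This contradicts the residue theorem. So (B) is admissible, and $y$ is the solution (B) with $s$ given by (7). $\Box$

### 7.3 Connection Problem

For the branch $1-y(1-x)$, the change $\lambda\mapsto1-\lambda$ shows that the roles of $T,\ell_x,\ell_1$ are played by $M_1M_x,\ell_x,\ell_0$. So a branch which is logarithmic at $0$ can be logarithmic at $1$ only if (11) equals $2\varepsilon'$, with $\varepsilon'=\pm1$. In an admissible normalization at $1$, its invariant there is

$$W'=\frac{2\pi i\,\det(v_x,v_0)}{\det\big(v_x,(I-\varepsilon'M_1M_x)v_0\big)},\qquad\ell_0=\mathbf Cv_0.\tag{16}$$

Formula (6) or (7) then gives the integration constant at $1$.

As an application, take the non-generic family of [G1]:

$$y\sim x\big[1-n^2(\ln x+\rho_0)^2\big],\qquad\theta_0=2n,\quad\theta_x=\theta_1=\vartheta=0,\quad n=1,2,\dots$$

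Its monodromy matrices do not depend on $\rho_0$. The symmetry $S_3S_1$ gives $\tilde y=(y-x)/(y-1)$. This is an admissible solution (A) with $\theta_x=2n$, $\theta_0=0$ and $s=\rho_0+1/n$. Theorem 1 gives

$$M_x=I,\qquad M_0=\begin{pmatrix}1&2\pi i\\0&1\end{pmatrix},\qquad M_1=\begin{pmatrix}1&0\\2i/\pi&1\end{pmatrix},\tag{17}$$

$$W=\rho_0+C_n,\qquad C_n=4\ln2+\frac1n-2\sum_{j=1}^n\frac1j .$$

For $W\ne0$, (16) gives $W'=\pi^2/W$. Returning to $y$, we obtain

$$1-y\sim\frac1{n^2(\ln(1-x)+\rho_1)^2}\quad(x\to1),\qquad(\rho_0+C_n)(\rho_1+C_n)=\pi^2 .$$

For $n=1$ this is the relation derived in [G1] from the explicit Chazy solution, with $4\ln2$ in place of the last $\ln2$ printed there. For $n>1$ the constant depends on $n$.

## 8 Action of the Braid Group and Analytic Continuation

The point $(X_1,X_2,X_3)=(p_{0x},p_{x1},p_{01})$ lies on the cubic [J]

$$X_1X_2X_3+\sum_{i=1}^3(X_i^2-k_iX_i)+k_0=0,\tag{18}$$

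where

$$k_1=p_0p_x+p_1p_\infty,\quad k_2=p_xp_1+p_0p_\infty,\quad k_3=p_0p_1+p_xp_\infty,\quad k_0=\sum_\nu p_\nu^2+\prod_\nu p_\nu-4 .$$

For $\{i,j,l\}=\{1,2,3\}$, let $r_i$ be the involution $X_i\mapsto k_i-X_jX_l-X_i$. Suitable loops around $0,1,\infty$ act by $r_2r_3$, $r_3r_1$, $r_1r_2$, up to inversion [G1, Appendix 2]. By Theorem 1, a branch logarithmic at one of these points has $X_1$, $X_2$ or $X_3$ equal to $\pm2$, respectively. Under the hypothesis of Theorem 3, the traces determine the matrices up to conjugation. By Lemma 3 they determine the branch.

Let $\mathbf F_0=\mathbf Q(k_0,\dots,k_3)$ and $\mathbf F=\mathbf F_0(X_1,X_2,X_3)$. Let $|\cdot|$ be either the modulus given by an embedding $\mathbf F\to\mathbf C$, or a Krull valuation of $\mathbf F$ written multiplicatively. Put $k=\max(1,|k_0|,\dots,|k_3|)$. Put $L=4k$ in the first case and $L=k$ in the second.

The complex case of the next lemma is the connectedness principle of Bowditch [Bo], proved for (18) by Maloni, Palesi and Tan [MPT]. We shall use it for all embeddings and valuations at once.

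**Lemma 6.** *Let a chain of points of (18) be obtained by applying the $r_i$, never the same one twice in succession. Suppose that both end points have a coordinate of size at most $L$. Then at every step one of the two unchanged coordinates has size at most $L$.*

*Proof.* Suppose that a step changes $X$ to $X'$ and keeps $Y,Z$, with $|Y|,|Z|>L$. Since $X+X'=k_i-YZ$, one of $|X|,|X'|$ exceeds $\max(|Y|,|Z|)$. Reversing the chain if necessary, assume that $|X'|$ does.

The next step changes another coordinate, say $Y$ to $Y'=k_j-X'Z-Y$. In the complex case $|Y'|>(4k-k-1)|X'|>|X'|$. For a valuation, $|Y'|=|X'Z|>|X'|$. So all coordinates again exceed $L$, and the new one is the largest. By induction this persists to the end of the chain, a contradiction. $\Box$

### 8.1 Proof of Theorem 3

We may assume that there are at least two logarithmic branch points.

Consider the tree whose vertices are the reduced words $w$ in $r_1,r_2,r_3$, with edges joining $w$ to $r_iw$. Label $w$ by the image of the point of $y$ under $w$. The even words give the branches of $y$. A logarithmic branch point is represented by a line $\langle r_j,r_l\rangle w$ in the tree, along which $X_i=\pm2$. The even words on such a line form one coset of $\langle r_jr_l\rangle$. So different branch points are represented by different lines.

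**A small point on each line.** Take one such line $\mathcal L$ and a second one $\mathcal L'$. Let $P$ be the label of a vertex of $\mathcal L$ nearest to $\mathcal L'$. This choice does not depend on $|\cdot|$.

If the lines meet, two coordinates of $P$ are $\pm2$. Otherwise the shortest path from $\mathcal L$ to $\mathcal L'$ begins with $r_i$. By Lemma 6, one of $|X_j(P)|,|X_l(P)|$ is at most $L$, and so is $|X_i(P)|$.

In both cases two coordinates of $P$ have size at most $L$. The third is a root of the monic quadratic (18). Hence every coordinate $z$ of $P$ satisfies

$$|z|\le24k^2\ \text{ for every embedding},\qquad|z|\le k^2\ \text{ for every valuation}.\tag{19}$$

**Integrality.** By (19), $z$ lies in every valuation ring of $\mathbf F$ containing $\mathbf Z[k_0,\dots,k_3]$. So $z$ is integral over this ring. The traces of $y$ are polynomials over the same ring in the coordinates of $P$. They are integral too, and $d=[\mathbf F:\mathbf F_0]$ is finite.

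**Finiteness.** Let $t=(t_1,\dots,t_m)$, $m\geq0$, be a transcendence basis of $\mathbf F_0$. Choose $0\ne\Delta\in\mathbf Z[t]$ such that all $\Delta k_i$ are integral over $\mathbf Z[t]$. By the second bound in (19), $\Delta^2z$ is integral over $\mathbf Z[t]$. So its characteristic polynomial for $\mathbf F/\mathbf Q(t)$ has coefficients in $\mathbf Z[t]$.

Substitute for $t$ a point $\tau\in\mathbf C^m$ with algebraically independent coordinates. The roots become the images of $\Delta^2z$ under the embeddings of $\mathbf F$ that extend $t\mapsto\tau$. The images of the $\Delta k_i$ satisfy fixed monic equations over $\mathbf Z[\tau]$. By the first bound in (19), the roots therefore have modulus at most $C(1+|\tau|)^{C}$, where $C$ depends only on the $k_i$.

Such points $\tau$ are dense. By Cauchy's estimates, the coefficients of the characteristic polynomial are elements of $\mathbf Z[t]$ of bounded degree, with bounded integer coefficients. There are thus finitely many possibilities for $z$, and so for $P$.

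Finally, the pair $(i,P)$ determines the branch point up to two possibilities, because an orbit of $\langle r_j,r_l\rangle$ contains at most two orbits of $\langle r_jr_l\rangle$. $\Box$

*Note 1.* The proof bounds the number of logarithmic branch points in terms of the equation and the degree $d$. We have not proved a bound independent of $d$.

*Note 2.* The hypothesis of Theorem 3 cannot be omitted. For the solutions with data (17), continuation fixes the matrices and moves $\ell_x$ by $M_0$ and $M_1$. So it acts on $W/\pi i$ through the modular group $\Gamma(2)$. If $W/\pi i$ is not real, its orbit is infinite modulo $2$. Such a solution has infinitely many logarithmic branch points over $0$.
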